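\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\title{Unbounded multiplicities in the Markov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frobenius conjectured that each element of the Markov spectrum below $3$ comes from a single class of forms. We show that no bound on the number of classes holds on any interval $(3,3+\varepsilon)$. Each such interval contains values shared by arbitrarily many inequivalent integer forms, and a value shared by a continuum of inequivalent real forms. The same construction shows that continuants have unbounded multiplicity among the permutations of a word over any two-letter alphabet.
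\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about how many indefinite binary quadratic forms can share one element of the Markov spectrum. Our aim is to prove that this number is unbounded, even for forms with integer coefficients, as soon as one passes the end of Markov's discrete sequence.

\vspace{2mm}
\noindent{\bf Markov values and their multiplicities.}
We first fix the terminology.

\begin{definition}
Let $f$ be a real binary quadratic form of discriminant $\Delta(f)>0$. Its {\it minimum} and its {\it Markov value} are
$$
m(f)=\inf_{\z^2\setminus\{(0,0)\}}|f|,
\qquad
\mu(f)=\frac{\sqrt{\Delta(f)}}{m(f)}.
$$
The finite Markov values make up the {\it Markov spectrum}.
\end{definition}

\begin{definition}
Forms $f$ and $g$ are {\it equivalent} if $g=c\cdot f\circ A$ for some real $c\ne0$ and some $A\in\GL(2,\z)$. The {\it multiplicity} of a number $\mu$ is the number of equivalence classes with Markov value $\mu$. Its {\it integer multiplicity} is the number of those classes that contain a form with integer coefficients.
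\end{definition}

\noindent{\bf Earlier work.}
A.~Markov~\cite{Markov} proved that the spectrum below $3$ consists of the numbers
$$
\mu_m=\sqrt{9-4/m^2},
$$
where $m$ is a {\it Markov number}, that is, a member of a positive integer solution of $x^2+y^2+z^2=3xyz$. The uniqueness conjecture of G.~Frobenius~\cite{Frobenius} states that each $\mu_m$ has multiplicity one (see~\cite{Aigner}). It is not even known whether these multiplicities are bounded; the geometric form of this question is discussed by G.~McShane and H.~Parlier in~\cite{MP}. The value $3$ is attained by a continuum of classes, but none of them contains an integer form.

Some features of Markov's theory are known to break down immediately after $3$. C.G.~Moreira~\cite{Moreira} showed that the spectrum has positive Hausdorff dimension in every interval $(3,3+\varepsilon)$. H.~Erazo, D.~Lima, C.~Matheus, C.G.~Moreira and S.~Vieira~\cite{ELMMV} showed that it differs from the Lagrange spectrum in every such interval. Here we settle the corresponding question for multiplicities: {\it is the integer multiplicity bounded on the spectrum, or at least on some interval $(3,3+\varepsilon)$?}

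For the lengths of closed geodesics on a hyperbolic surface, unbounded multiplicity is a theorem of B.~Randol~\cite{Randol}. It rests on the construction of R.~Horowitz~\cite{Horowitz}, who iterated trace identities to obtain many words with the same trace. We also use this idea of iteration. However, equal traces only give equal discriminants. To obtain equal Markov values one also needs equal minima, and this is the new part of our construction.

\vspace{2mm}
\noindent{\bf Main results.}
The answer to the question above is negative. The following statements are contained in Theorem~\ref{main} and Corollary~\ref{continuants}.

\begin{itemize}
\item For every $\varepsilon>0$ and every $k$ there are $2^k$ pairwise inequivalent integer forms with the same discriminant, the same minimum, and Markov value in $(3,3+\varepsilon)$.

\item Such values accumulate at the mirror image $6-\mu_m$ of each $\mu_m$ with $m\ge5$, and they are dense in $[6,\infty)$.

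\item Every interval $(3,3+\varepsilon)$ contains a value whose multiplicity is the continuum.

\item Over any two-letter alphabet, arbitrarily many permutations of one word can have the same continuant.
\end{itemize}

All our values are greater than $3$, so we prove nothing about the conjecture of Frobenius itself.

\vspace{2mm}
\noindent{\bf Plan of the paper.}
Section~\ref{classical} collects the classical facts that we use. Switches, twins and seeds are defined in Section~\ref{switches}. In Section~\ref{trees} we build a binary tree of twins and deduce the main theorem. The proofs of the supporting statements are given in Section~\ref{proofs}.

\section{Words and the Perron identity}\label{classical}

Subsection~\ref{words} sets up the notation for continued fractions. Subsection~\ref{forms} describes the passage from sequences to forms, and Subsection~\ref{two} quotes theorems of Markov and Hall.

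\subsection{Words and continuants}\label{words}

A {\it word} is a sequence of positive integers, called its {\it digits}. Words are finite unless stated otherwise. We write $|w|$ for the length of $w$, $\overline w$ for its reversal, and $vw$ for concatenation. A word is {\it even} if its length is even. For $w=(c_1,\ldots,c_n)$ put
$$
M_w=\begin{pmatrix}c_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}c_n&1\\1&0\end{pmatrix}.
$$
The upper left entry of $M_w$ is the {\it continuant} $K(w)$. It tends to infinity with $|w|$, and
$$
K(\overline w)=K(w),\qquad K(v)K(w)\le K(vw)\le 2K(v)K(w).
$$

For an infinite word $T$ let $[0;T]$ be the continued fraction with digits $T$. If $t=[0;T]$ and $t'=[0;T']$, then
\begin{equation}\label{difference}
[0;vT]-[0;vT']=(-1)^{|v|}\,\frac{t-t'}{Q},
\qquad K(v)^2\le Q\le 4K(v)^2 .
\end{equation}
Here $Q=(K+K't)(K+K't')$, where $(K,K')$ is the first row of $M_v$. We also need the identity
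\begin{equation}\label{one}
[0;1,1,T]+[0;2,T]=1.
\end{equation}

\subsection{Sequences and forms}\label{forms}

For a two-sided sequence $\theta=(c_i)_{i\in\z}$ of positive integers set
$$
\eta_i=[c_i;c_{i+1},c_{i+2},\ldots],\qquad
\xi_i=-[0;c_{i-1},c_{i-2},\ldots].
$$
We call $\lambda_i(\theta)=\eta_i-\xi_i$ the {\it value at position $i$}, and we put
$$
f_\theta(x,y)=(x-\xi_0y)(x-\eta_0y).
$$
By~(\ref{difference}), the digits within distance $n$ of a position determine its value up to an error that tends to zero uniformly as $n\to\infty$.

\begin{theorem}[Markov, Perron; see~\cite{CF}]\label{perron}
The following hold.

$($i$)$ The forms $f_\theta$ and $f_{\theta'}$ are equivalent if and only if $\theta'$ is a shift of $\theta$ or of its reversal.

$($ii$)$ There are pairwise non-proportional integer vectors $e_i$, with $e_0=(1,0)$, such that $\lambda_i(\theta)=\sqrt{\Delta(f_\theta)}/|f_\theta(e_i)|$.

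$($iii$)$ We have $\mu(f_\theta)=\sup_i\lambda_i(\theta)$.
\end{theorem}

Suppose that $\theta$ has period $v=(c_0,\ldots,c_{n-1})$, and write
$M_v=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$.
Then $\xi_0$ and $\eta_0$ are the fixed points of $t\mapsto(At+B)/(Ct+D)$. Hence
$$
Cf_\theta=Cx^2+(D-A)xy-By^2
$$
is an integer form, and
\begin{equation}\label{periodic}
C=K(c_1,\ldots,c_{n-1}),\qquad
\Delta(Cf_\theta)=(\tr M_v)^2-4\det M_v .
\end{equation}
If $\lambda_0(\theta)$ is the largest value of $\theta$, then the minimum of this form is $C$. For these continuant formulae see also~\cite[Section~4]{KS}.

\subsection{The theorems of Markov and Hall}\label{two}

\begin{theorem}[Markov~\cite{Markov}; see~\cite{Bombieri}]\label{markov}
For every Markov number $m$ there is a periodic concatenation $\theta$ of the blocks $(1,1)$ and $(2,2)$ with $\mu(f_\theta)=\mu_m$.
\end{theorem}

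\begin{theorem}[Hall~\cite{Hall}]\label{hall}
Every real number equals $d+[0;R]+[0;L]$ for some integer $d$ and some infinite words $R$ and $L$ with digits at most $4$.
\end{theorem}

\section{Switches and twins: definitions and examples}\label{switches}

In Subsection~\ref{twins} we describe an operation on periods that preserves both the discriminant and the value at one position. In Subsection~\ref{seeds} we give conditions under which that value is the largest one.

\subsection{Switches and twin words}\label{twins}

\begin{definition}
A {\it switch} is a pair of words $(p,q)$, with one digit of $p$ chosen as the {\it mark}, of one of the following two kinds:
\begin{itemize}
\item the {\it Markov switch} $p=(2,2,1,1)$, $q=(1,1,2,2)$, where the mark is the second digit of $p$;
\item a {\it digit switch} $p=(d)$, $q=(d')$ with $d>d'$.
\end{itemize}
We write $p=\overline a\,(d)\,b$, where $d$ is the marked digit. Thus $a=(2)$ and $b=(1,1)$ for the Markov switch, while $a$ and $b$ are empty for a digit switch.
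\end{definition}

Fix a switch. A {\it pattern} is a finite sequence $\sigma=(s_1,\ldots,s_n)$ with $s_i\in\{p,q\}$. For a word $w$ put
$$
w[\sigma]=w\,s_1\,w\,s_2\,w\cdots w\,s_n\,w .
$$
Let $\sigma^*=(s_n,\ldots,s_1)$. Neither the copies of $w$ nor the words $s_i$ are reversed in $w[\sigma^*]$, so in general this word is not the reversal of $w[\sigma]$.

Denote by $\theta_w$ the sequence with period $pw$ and with the mark of $p$ at position $0$. Let $F_w=Cf_{\theta_w}$ be its integer form, as in Subsection~\ref{forms}.

\begin{definition}
Words $w$ and $w'$ of the same length are {\it twins} if
$$
\tr M_{pw}=\tr M_{pw'}\qquad\hbox{and}\qquad\tr M_{qw}=\tr M_{qw'}.
$$
\end{definition}

This is an equivalence relation. The next statement is proved in Subsection~\ref{proof-twins}.

\begin{proposition}\label{twin-prop}
Let $\sigma$ be any pattern.

$($i$)$ The words $w[\sigma]$ and $w[\sigma^*]$ are twins.

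$($ii$)$ If $w$ and $w'$ are twins, then so are $w[\sigma]$ and $w'[\sigma]$.

$($iii$)$ If $w$ and $w'$ are twins, then $F_w$ and $F_{w'}$ have the same discriminant and the same coefficient of $x^2$.
\end{proposition}

\begin{example}
Take the Markov switch, $w=q$ and $\sigma=(p,q)$. The resulting twins are $qpqqq$ and $qqqpq$. The coefficients of $x^2$ in their forms are
$$
K(1,1,qpqqq,2)=K(1,1,qqqpq,2)=3796650.
$$
\end{example}

\subsection{Chains and seeds}\label{seeds}

\begin{definition}
A {\it $w$-chain} is a two-sided sequence together with a decomposition
$$
\cdots w\,s_{-1}\,w\,s_0\,w\,s_1\,w\cdots,\qquad s_i\in\{p,q\}.
$$
Its {\it marked positions} are the marks of those $s_i$ that equal $p$. All other positions are {\it unmarked}.
\end{definition}

The following comparison is proved in Subsection~\ref{proof-neighbours}.

\begin{lemma}\label{neighbours}
For every switch and every $H$ there is $n_0(H)\ge1$ with the following property. Let $w$ be an even word with digits at most $H$ and with $|w|\ge n_0(H)$. Suppose that in a $w$-chain
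$$
s_i=s_j=p,\qquad s_{i-1}=s_{i+1}=q,\qquad p\in\{s_{j-1},s_{j+1}\}.
$$
Then the value at the mark of $s_i$ is greater than the value at the mark of $s_j$.
\end{lemma}

\begin{definition}\label{seed}
Let $U$ be an open interval. An even word $w$, together with a switch, is a {\it seed for $U$} if the following conditions hold.
\begin{itemize}
\item We have $|w|\ge n_0(H)$, where $H$ is the largest digit in $w$, $p$ and $q$.
\item In the case of a digit switch, $w\ne\overline w$.
\item There is a compact interval $I\subset U$ such that, in every $w$-chain, the value at each marked position lies in $I$ and is greater than the value at each unmarked position.
\end{itemize}
Let $E$ be the set of real numbers $\nu$ such that every open interval containing $\nu$ has a seed.
\end{definition}

It is immediate from the definition that $E$ is closed.

\begin{definition}
A pattern is {\it good} if it has an even number of terms, it begins and ends with $q$, and each term $p$ is adjacent to another term $p$.
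\end{definition}

\begin{proposition}\label{inherit}
If $w$ is a seed for $U$ and $\sigma$ is good, then $w[\sigma]$ is a seed for $U$ with the same interval $I$.
\end{proposition}

\begin{proof}
The word $v=w[\sigma]$ is even, is longer than $w$, and gives the same $H$. It begins with $w$, while $\overline v$ begins with $\overline w$. So the first two conditions hold.

Every $v$-chain is also a $w$-chain. The marked positions of the $v$-chain are marked positions of the $w$-chain, so their values lie in $I$ and exceed the values at all unmarked positions of the $w$-chain. Since $\sigma$ begins and ends with $q$, each of them has two neighbouring terms $q$ in the $w$-chain.

The remaining marked positions of the $w$-chain come from terms $p$ of $\sigma$, and each of these has a neighbouring term $p$. By Lemma~\ref{neighbours} their values are smaller.
\end{proof}

Seeds are supplied by the next proposition, which is proved in Subsections~\ref{proof-markov}--\ref{proof-cantor}.

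\begin{proposition}\label{existence}
The following hold.

$($i$)$ For every Markov number $m\ge5$ we have $6-\mu_m\in E$.

$($ii$)$ Every $\nu>6$ belongs to $E$.

$($iii$)$ If $U$ has a seed, then $E\cap U$ has positive Hausdorff dimension.
\end{proposition}

\section{Trees of twins and multiplicities}\label{trees}

We define the tree in Subsection~\ref{tree} and use it to prove the main theorem in Subsection~\ref{main-sub}. Subsection~\ref{equal} contains the application to continuants.

\subsection{The tree of twins}\label{tree}

Consider the two good patterns
$$
\tau=(q,p,p,q,q,q),\qquad \tau^*=(q,q,q,p,p,q).
$$

\begin{definition}
The {\it tree of twins} with root $w$ is the binary tree in which a word $v$ has the children $v[\tau]$ and $v[\tau^*]$. Denote its $k$-th level by $W_k$, so that $W_0=\{w\}$.
\end{definition}

\begin{proposition}\label{levels}
The level $W_k$ consists of $2^k$ distinct words. Any two of them are twins and are permutations of each other. For $v\in W_k$ we have $|pv|=7^k|pw|$.
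\end{proposition}

\begin{proof}
We use induction on $k$. Children of different parents are distinct, because each child begins with its parent. The two children of one parent differ at the second inserted term. All children are twins by Proposition~\ref{twin-prop}(i) and~(ii). Finally, each child consists of seven copies of its parent, two copies of $p$ and four copies of $q$.
\end{proof}

\subsection{The main theorem}\label{main-sub}

\begin{theorem}\label{main}
The set $E$ contains $3$, the ray $[6,\infty)$, and the number
$$
6-\sqrt{9-4/m^2}
$$
for every Markov number $m\ge5$. Let $U$ be an open interval that meets $E$, for instance $U=(3,3+\varepsilon)$ with any $\varepsilon>0$. Then the following hold.

$($i$)$ For every $k$ there are $2^k$ pairwise inequivalent integer forms with the same discriminant $\Delta_k$, the same minimum, and Markov value in $U$. Here $\log\Delta_k=O(7^k)$, with a constant depending on $U$.

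$($ii$)$ Some number in $U$ is the Markov value of a continuum of pairwise inequivalent forms.

$($iii$)$ The set $E\cap U$ has positive Hausdorff dimension.
\end{theorem}

\begin{proof}
The set $E$ is closed, and $6-\mu_m$ decreases to $3$ as $m\to\infty$. So the first sentence and item~(iii) follow from Proposition~\ref{existence}, and every interval $(3,3+\varepsilon)$ meets $E$.

Take a seed $w$ for $U$ as the root of the tree of twins. By Proposition~\ref{inherit}, all words in the tree are seeds with the same compact interval $I\subset U$.

\vspace{1mm}
{\it Item $($i$)$.} Let $v\in W_k$. The sequence $\theta_v$ is a $v$-chain, and all its marked positions have the same value. Hence the largest value of $\theta_v$ is attained exactly at the marked positions, and it lies in $I$. In particular $m(F_v)$ is the coefficient of $x^2$ in $F_v$. By Propositions~\ref{levels} and~\ref{twin-prop}(iii), the $2^k$ forms $F_v$ have a common discriminant $\Delta_k$, a common minimum, and a common Markov value $\nu_k\in I$.

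Suppose that $F_v$ and $F_{v'}$ are equivalent, where $v,v'\in W_k$. By Theorem~\ref{perron}(i), a shift or a reflection takes $\theta_v$ to $\theta_{v'}$. It preserves values, so it takes marked positions to marked positions.

A reflection is impossible. For the Markov switch, this is because every mark has the digit $2$ on its left and the digit $1$ on its right. For a digit switch, a reflection would give $v'=\overline v$, and hence $w=\overline w$. So we have a shift, and $v=v'$.

The period $pv$ has bounded digits and length $7^k|pw|$. The estimate for $\Delta_k$ therefore follows from~(\ref{periodic}).

\vspace{1mm}
{\it Item $($ii$)$.} Let $v_0,v_1,\ldots$ be an infinite branch of the tree. Each $v_k$ is both a prefix and a suffix of $v_{k+1}$, so the sequences $\theta_{v_k}$ converge digit by digit to a sequence $\theta$. Passing to the limit gives
$$
\lambda_i(\theta)\le\lambda_0(\theta)=\lim_{k\to\infty}\nu_k
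\qquad\hbox{for all } i.
$$
Thus $\mu(f_\theta)$ lies in $I$ and does not depend on the branch. Different branches give different sequences, and a sequence has only countably many shifts and reflections. Hence the forms $f_\theta$ represent a continuum of classes.
\end{proof}

\begin{remark}
In item~(i) the number of classes is at least $c(\log\Delta_k)^{\log2/\log7}$ for some $c=c(U)>0$. The positive roots of the polynomials $F_v(x,1)$ are $2^k$ pairwise inequivalent quadratic irrationals with the same Lagrange constant $\nu_k$. So the result applies to the Lagrange spectrum as well.
\end{remark}

Our construction leaves the following two questions open.

\begin{problem}
Is the integer multiplicity of each single value finite?
\end{problem}

\begin{problem}
Is the multiplicity bounded on the isolated points of the Markov spectrum?
\end{problem}

\subsection{Words with equal continuants}\label{equal}

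G.~Ramharter and L.Q.~Zamboni~\cite{RZ} studied how many permutations of one word can have the same continuant. They proved that this number is unbounded over certain sufficiently large alphabets. The tree of twins shows that any two letters are enough.

\begin{corollary}\label{continuants}
For all positive integers $d>d'$ and every $k$ there are $2^k$ distinct words with digits in $\{d,d'\}$ that are permutations of each other and have the same continuant.
\end{corollary}

\begin{proof}
Take the level $W_k$ for the digit switch $p=(d)$, $q=(d')$ and the root $(d,d')$. By~(\ref{periodic}), the coefficient of $x^2$ in $F_v$ is $K(v)$. Now apply Propositions~\ref{levels} and~\ref{twin-prop}(iii).
\end{proof}

\section{Proofs of the supporting statements}\label{proofs}

We prove Proposition~\ref{twin-prop} in Subsection~\ref{proof-twins} and Lemma~\ref{neighbours} in Subsection~\ref{proof-neighbours}. The last three subsections treat the three items of Proposition~\ref{existence}.

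\subsection{Trace identities}\label{proof-twins}

\begin{proof}[Proof of Proposition~\ref{twin-prop}]
Put $X=M_pM_w$ and $Y=M_qM_w$. For $\sigma=(s_1,\ldots,s_n)$ let $Z_i=M_{s_i}M_w$, so that $Z_i\in\{X,Y\}$. Then
$$
M_{p\,w[\sigma]}=XZ_1\cdots Z_n,\qquad M_{q\,w[\sigma]}=YZ_1\cdots Z_n .
$$
We use the following classical consequence of the Cayley--Hamilton theorem, due to Fricke (see~\cite{Horowitz}). The trace of any product of $2\times2$ matrices $X$ and $Y$ is a polynomial, depending only on the order of the factors, in
\begin{equation}\label{five}
\tr X,\quad \tr Y,\quad \tr XY,\quad \det X,\quad \det Y .
\end{equation}

{\it Item $($i$)$.} The numbers~(\ref{five}) do not change if both $X$ and $Y$ are transposed. Hence reversing the order of the factors in a product does not change its trace. In particular
$$
\tr (XZ_1\cdots Z_n)=\tr (Z_n\cdots Z_1X)=\tr (XZ_n\cdots Z_1),
$$
and the same holds with $Y$ as the first factor.

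\vspace{1mm}
{\it Item $($ii$)$.} Both determinants equal $(-1)^{|pw|}$. We also have
$$
\tr XY=\tr X\,\tr Y-\det Y\cdot\tr (XY^{-1}),
$$
and the matrix $XY^{-1}=M_pM_q^{-1}$ does not depend on $w$. So twins give the same five numbers~(\ref{five}), and therefore the same traces of all products.

\vspace{1mm}
{\it Item $($iii$)$.} Read from the mark, the period of $\theta_w$ is $(d)\,b\,w\,\overline a$. Its matrix is conjugate to $X$. By~(\ref{periodic}), the discriminant of $F_w$ is $(\tr X)^2-4\det X$, and the coefficient of $x^2$ is $C=K(b\,w\,\overline a)$. It remains to express $C$ in terms of $\tr X$ and $\tr Y$.

For the Markov switch we have
$$
M_p+M_q=\begin{pmatrix}12&7\\5&3\end{pmatrix}+\begin{pmatrix}12&5\\7&3\end{pmatrix}
=6\begin{pmatrix}2\\1\end{pmatrix}\begin{pmatrix}2&1\end{pmatrix},
$$
and therefore
$$
\tr X+\tr Y=6\begin{pmatrix}2&1\end{pmatrix}M_w\begin{pmatrix}2\\1\end{pmatrix}=6K(1,1,w,2)=6C .
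$$
For a digit switch the only non-zero entry of $M_p-M_q$ is the upper left one. Hence
$$
\tr X-\tr Y=(d-d')K(w)=(d-d')C.
$$
This completes the proof.
\end{proof}

\subsection{Comparison of marked positions}\label{proof-neighbours}

\begin{proof}[Proof of Lemma~\ref{neighbours}]
The value at the mark of $s_i$ is $d+r_i+l_i$, where
$$
r_i=[0;b,w,s_{i+1},w,\ldots],\qquad
l_i=[0;a,\overline w,\overline{s_{i-1}},\overline w,\ldots].
$$
The same notation applies to $s_j$. Put $\kappa=K(w)=K(\overline w)$. Then $K(bw)\le4\kappa$ and $K(a\overline w)\le4\kappa$.

The first digit of $q$ is smaller than the first digit of $p$, and all digits of the chain are bounded. So there is $\gamma>0$, depending only on $H$ and the switch, such that
$$
[0;q,\ldots]-[0;p,\ldots]\ge\gamma
$$
for all continuations that occur.

If $s_{j+1}=q$, then the expansions of $r_i$ and $r_j$ both begin with $bwqw$. If $s_{j+1}=p$, then they both begin with the even word $bw$ and continue with $q$ and $p$ respectively. By~(\ref{difference}),
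$$
|r_i-r_j|\le\frac1{\kappa^4}\quad\hbox{if } s_{j+1}=q,
\qquad
r_i-r_j\ge\frac{\gamma}{64\kappa^2}\quad\hbox{if } s_{j+1}=p .
$$

The same two estimates hold for $l_i-l_j$, according to whether $s_{j-1}=q$ or $s_{j-1}=p$. For a digit switch the argument is identical. For the Markov switch the word $a\overline w$ is odd, but $\overline q=p$ and $\overline p=q$, so the two changes of sign cancel.

At least one of $s_{j-1}$ and $s_{j+1}$ equals $p$. Therefore
$$
(r_i+l_i)-(r_j+l_j)\ge\frac{\gamma}{64\kappa^2}-\frac1{\kappa^4},
$$
which is positive once $w$ is long enough.
\end{proof}

\subsection{Seeds from Markov forms}\label{proof-markov}

Let $m\ge5$ be a Markov number. Put $\mu=\mu_m$, so that $2.9<\mu<3$, and let $\theta$ be as in Theorem~\ref{markov}. In this subsection $(p,q)$ is the Markov switch.

The value at a digit $1$ of $\theta$ is at most $1+2\cdot\frac34$. The value at a digit $2$ that lies between two digits $2$ is at most $2+2\cdot\frac37$. Both bounds are less than $2.9$, so $\mu$ is attained at a digit $2$ adjacent to a digit $1$.

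After a shift and, if necessary, a reversal, we may therefore assume that $\theta$ has a period $qu$ with $u$ even, that position $0$ is the first digit $2$ of $q$, and that $\lambda_0(\theta)=\mu$. Write $\theta=\overline L\,q\,R$ with infinite words $L$ and $R$. Let
$$
\theta^*=\overline L\,p\,R,
$$
with the mark of $p$ at position $0$.

\begin{lemma}\label{reflection}
We have $\lambda_0(\theta^*)=6-\mu$, and $\lambda_i(\theta^*)\le3$ for all $i\ne0$.
\end{lemma}

\begin{proof}
The roots of $f_\theta$ are $\xi=-[0;1,1,L]$ and $\eta=2+[0;2,R]$, and $\eta-\xi=\mu$. By~(\ref{one}) the roots of $f_{\theta^*}$ are $-1-\xi$ and $5-\eta$. Their difference is $6-\mu$, which is the first claim.

Put $\delta=3-\mu$. The map $t\mapsto2-t$ comes from $\GL(2,\z)$ and fixes $\infty$. It sends the roots of $f_{\theta^*}$ to the endpoints of
$$
J^*=[\xi-\delta,\ \eta+\delta],
$$
an interval of length $3+\delta$. For an interval $J=[\alpha,\beta]$ and a reduced fraction $z=x/y$ put
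$$
\Lambda_J(z)=\frac{\beta-\alpha}{y^2\,|z-\alpha|\,|z-\beta|}.
$$
This is $\sqrt{\Delta(f)}/|f(x,y)|$ for the form $f$ with roots $\alpha$ and $\beta$. So $\Lambda_J\le\mu$ for $J=[\xi,\eta]$ and for all integer translates of this interval. By Theorem~\ref{perron}(ii), it suffices to show that $\Lambda_{J^*}(z)\le3$ for every rational $z$.

Assume that $z\ge(\xi+\eta)/2$. The other half of the line is treated symmetrically, with $J-3$ in place of $J+3$.

\vspace{1mm}
{\it Case 1: $z\le\eta+\delta/2$.} Then $|z-\eta-\delta|\ge|z-\eta|$. Since $0<z-\xi<3$, we also have $z-\xi+\delta\ge(1+\delta/3)(z-\xi)$. Hence
$$
\Lambda_{J^*}(z)\le\frac{3+\delta}{\mu\,(1+\delta/3)}\,\Lambda_J(z)=\frac3\mu\,\Lambda_J(z)\le3 .
$$

{\it Case 2: $\eta+\delta/2<z<\eta+3$.} The interval $J+3=[\eta+\delta,\eta+3]$ shares the endpoint $\eta+\delta$ with $J^*$. The distances from $z$ to the other two endpoints satisfy
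$$
z-\xi+\delta>3+\frac\delta2>\Big(1+\frac\delta3\Big)\Big(3-\frac\delta2\Big)>\Big(1+\frac\delta3\Big)(\eta+3-z).
$$
As in Case~1, it follows that $\Lambda_{J^*}(z)\le\frac3\mu\Lambda_{J+3}(z)\le3$.

\vspace{1mm}
{\it Case 3: $z>\eta+3$.} The distances from $z$ to the endpoints of $J^*$ exceed $2$ and $3+\delta$ respectively, so $\Lambda_{J^*}(z)<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence}$($i$)$]
Consider the even word $w=(uq)^nu$. Every $w$-chain is obtained from $\theta$ by replacing some blocks $q$ by $p$, and any two replaced blocks are separated by at least $|w|\ge4n$ digits. So a window of radius $n$ meets at most one replaced block.

The window around a marked position therefore coincides with the window around position $0$ of $\theta^*$. The window around an unmarked position coincides with a window of $\theta$, or with a window of $\theta^*$ around a non-zero position.

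By Lemma~\ref{reflection}, as $n\to\infty$ the marked values are $6-\mu+o(1)$ and the unmarked values are at most $3+o(1)$. These estimates are uniform over all $w$-chains. Since $6-\mu>3$, the word $w$ is a seed for any given neighbourhood of $6-\mu$ when $n$ is large.
\end{proof}

\subsection{Seeds on the ray}\label{proof-ray}

\begin{proof}[Proof of Proposition~\ref{existence}$($ii$)$]
Write $\nu=d+[0;R]+[0;L]$ as in Theorem~\ref{hall}. Since $\nu>6$, we have $d\ge5$. Use the digit switch $p=(d)$, $q=(1)$. Let $R_n$ and $L_n$ be the prefixes of $R$ and $L$ of length $n$, and put
$$
w=R_n\,(1,2)\,\overline{L_n}.
$$
This word is even, and $w\ne\overline w$. In a $w$-chain the unmarked digits are at most $4$, so the unmarked values are less than $6$. The marked values tend to $\nu$ uniformly as $n\to\infty$. Hence $w$ is a seed for any given neighbourhood of $\nu$ when $n$ is large.
\end{proof}

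\subsection{A Cantor set of limit values}\label{proof-cantor}

\begin{proof}[Proof of Proposition~\ref{existence}$($iii$)$]
Let $w$ be a seed for $U$. Let $s=(s_2,s_3,\ldots)$ be any infinite concatenation of the patterns $(q)$ and $(p,p)$. Extend it to a $w$-chain by setting $s_0=p$, $s_1=q$, and $s_i=q$ for $i<0$. Denote by $\nu(s)\in U$ the value at the mark of $s_0$.

We first show that $\nu(s)\in E$. Choose $n$ so that $s_n$ ends one of the concatenated patterns. Let
$$
\sigma_n=(s_1,\ldots,s_n,\underbrace{q,\ldots,q}_{n}).
$$
This pattern is good, so $w[\sigma_n]$ is a seed for $U$ by Proposition~\ref{inherit}. Around any of its marked positions, a $w[\sigma_n]$-chain agrees up to distance $n$ with the chain defining $\nu(s)$. Hence $w[\sigma_n]$ is a seed for any given neighbourhood of $\nu(s)$ when $n$ is large.

It remains to estimate the dimension. We have
$$
\nu(s)=\mathrm{const}+[0;b,w,q,w,T],
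$$
where $T$ runs over all infinite concatenations of the words $qw$ and $pwpw$. These two words have different first digits. By~(\ref{difference}), there is $c\in(0,1)$ such that two concatenations that first differ in the $j$-th word give values at least $c^{\,j}$ apart.

Reading the choices of words as binary digits thus defines a H\"older map from the set of numbers $\nu(s)$ onto $[0,1]$. This subset of $E\cap U$ therefore has positive Hausdorff dimension.
\end{proof}

\end{document}
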